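\documentclass[11pt,reqno,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CH}{\bC H}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\cohom}{cohom}

\begin{document}

\title{\bfseries Symmetry and rigidity of the c-map}
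\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that the c-map image of a simply-connected projective special
  Kähler manifold is homogeneous if and only if that manifold is
  homogeneous in the Riemannian sense. On complete manifolds the c-map is
  injective and preserves cohomogeneity, and its one-loop deformation
  raises cohomogeneity by exactly one. We determine all local isometries
  of the deformed metrics, and show that the undeformed metrics have
  hidden symmetries only over complex hyperbolic spaces and images of the
  r-map.
\end{abstract}

\section{Introduction}

Much of the known supply of quaternionic Kähler manifolds of negative
scalar curvature comes from supergravity. The c-map of Cecotti, Ferrara
and Girardello~\cite{CFG} and Ferrara and Sabharwal~\cite{FS} turns a
projective special Kähler manifold $S$ of complex dimension $n$ into a
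quaternionic Kähler manifold $M^0(S)$ of real dimension $4n+4$. The
one-loop correction~\cite{RSV} places this in a family $M^c(S)$,
$c\in\bR$. Geometric constructions are given in~\cite{ACDM,MS15}.

Those isometries of $S$ that respect the flat connection of its cone, the
\emph{dualities}, pass through the construction. Macia and
Swann~\cite{MS} prove that $M^0(S)$ is homogeneous when $S$ is a Kähler
group whose Kähler form has a left-invariant primitive and whose cubic
form is left-invariant. Mantegazza~\cite{Man} treats four-dimensional
groups without these assumptions. More generally, if the dualities act
with cohomogeneity~$k$, then $M^0(S)$ has cohomogeneity at most
$k$~\cite{CDJL}, and $M^c(S)$ at most $k+1$~\cite{CST}; see
also~\cite{CGT}. Cortés, Gil-García and Saha~\cite{CGS} show that the
second bound is attained for $k=0$, $c>0$. The full isometry group of the
deformed metric is found in~\cite{CST} for $n=0$.

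The closest work in the converse direction is that of de Wit, Vanderseypen
and Van Proeyen~\cite{dWVP90,dWVVP}. They analyse the Killing equation of
$M^0(S)$ in coordinates, find a grading on its solutions, and derive
conditions for the existence of additional, ``hidden'', Killing fields.
They argue that $M^0(S)$ is homogeneous exactly when the dualities are
transitive. They leave open whether $S$ can have isometries that are not
dualities, a possibility excluded for cubic prepotentials
in~\cite{dWVP92b}.

The purpose of this paper is to remove all invariance assumptions on the
special structure and to turn the bounds into equalities. We first
identify the isometries that preserve the centre of the Heisenberg algebra
acting on $M^c(S)$. For $c\ne0$ there are no others
(Theorem~\ref{thm:deformed}). For $c=0$ there may be, but an element of
the isotropy group always brings the centre back into position, so
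$M^0(S)$ determines $S$ (Theorem~\ref{thm:undeformed}). Next we show that
if $S$ is complete, or has constant scalar curvature, then its Kähler
metric determines its special structure (Theorem~\ref{thm:metric}). A
six-dimensional example shows that this fails in general. After examining
the hidden symmetries, we reach the main result, Theorem~\ref{thm:main}:
the space $M^0(S)$ is homogeneous if and only if the Riemannian manifold
$S$ is, and for complete $S$ the two have the same orbit space. It follows
that both hypotheses of~\cite{MS} hold automatically. Finally, using the
work of Böhm and Lafuente~\cite{BL}, we classify the locally homogeneous
$S$ and the $S$ that give rise to hidden symmetries.

\section{The c-map metrics}
\label{sec:metrics}

Throughout, $S$ is a connected, simply-connected projective special Kähler
manifold of complex dimension $n\geqslant1$; primes denote the data of a
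second such manifold. We use the extrinsic description
of~\cite{Freed,ACD}. There is a real symplectic vector space $(V,\Omega)$
of dimension $2n+2$, with Hermitian form $h(x,y)=i\Omega(x,\bar y)$ on
$V_\bC$, and a holomorphic immersion $s\mapsto\ell_s$ of $S$ into
$\bP(V_\bC)$ such that:
\begin{enumerate}
\item the immersed cone $C$ swept out by the $\ell_s\setminus\{0\}$ is
  Lagrangian, its tangent space along $\ell_s$ being denoted $L_s$;
\item $h$ is positive on $\ell_s$ and negative definite on the orthogonal
  complement $\ell_s^\perp$ of $\ell_s$ in $L_s$;
\item $\omega_S=\frac14dd^cK$, where $K=-\log h(X,X)$ for a local
  non-vanishing holomorphic section $X$ of $\ell$, and
  $d^c=i(\bar\partial-\partial)$.
\end{enumerate}
We also write $X$ for a point of $C$. If $C$ is locally the graph
$(X^I,\partial F/\partial X^I)$ in a real Darboux basis, then $F$ is a
\emph{prepotential}. We call $S$ \emph{cubic} if some open part of $C$ has
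prepotential $d(X^1,\dots,X^n)/X^0$ with $d$ a real cubic form. These are
the local images of the r-map~\cite{dWVP92}.

We have $V_\bC=L_s\oplus\bar L_s$, so each $u\in V$ is uniquely
$u_0+\bar u_0+u_1+\bar u_1$ with $u_0\in\ell_s$, $u_1\in\ell_s^\perp$.
This gives a splitting $V=V^0_s\oplus V^1_s$ and quadratic forms
\[
  q_0(u)=h(u_0,u_0),\qquad q_1(u)=-h(u_1,u_1),
\]
whose sum is positive definite.

\begin{definition}
  An \emph{equivalence} from $S$ to $S'$ is a local diffeomorphism $\psi$
  together with a real linear map $A\colon V\to V'$ such that
  $A^*\Omega'=\kappa\Omega$ for some $\kappa\ne0$, and $A\ell_s$ is
  $\ell'_{\psi(s)}$ if $\kappa>0$ and its conjugate if $\kappa<0$.
\end{definition}

Then $\psi$ is an isometry, holomorphic or antiholomorphic according to
the sign of~$\kappa$. The infinitesimal dualities are the elements of
$\lie{sp}(V)$ tangent to $C$. As $C$ is a Lagrangian cone, they form the
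algebra
\[
  \lie a=\{A\in\lie{sp}(V):\Omega(AX,X)=0\text{ for all }X\in C\}.
\]
Each $A\in\lie a$ induces a Killing field $\hat A$ on $S$, with
$AX=dX(\hat A)+\chi_AX$ for a holomorphic function $\chi_A$.

\begin{lemma}
  \label{lem:isotropy}
  If $\hat A(s)=0$, then $A$ is semisimple with imaginary eigenvalues. If
  $\hat A\equiv0$ and $A\ne0$, then $L_s$ is constant and
  $\lie a=\lie u(1,n)$.
\end{lemma}

\begin{proof}
  In the first case $A$ preserves $\ell_s$ and $L_s$, so it is skew for
  $q_0+q_1$. In the second, $\chi_A$ is holomorphic and imaginary, hence
  constant. It is non-zero since $V_\bC=L_s\oplus\bar L_s$. Thus $C$ lies
  in an isotropic eigenspace of $A$, which must be $L_s$.
\end{proof}

The manifold $M^c(S)$ has coordinates
$(s,\rho,\varphi,\zeta)\in S\times\bR\times\bR\times V$ with
$\rho>\max(0,-2c)$, and projection $\pi$ to $S$. Its metric is
\begin{gather}
  \label{eq:metric}
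  g=\frac{\rho+c}{\rho}g_S+\frac{(\rho+2c)\,d\rho^2}{4\rho^2(\rho+c)}
  +\frac{(\rho+c)\,\theta^2}{4\rho^2(\rho+2c)}
  +\frac{\rho+2c}{\rho^2}q_0(d\zeta)+\frac1\rho q_1(d\zeta),\\
  \notag
  \theta=d\varphi+\Omega(\zeta,d\zeta)-c\,d^cK,\qquad
  d\theta=2\Omega-4c\,\omega_S .
\end{gather}
This is the formula of~\cite{ACDM}, with $\zeta=(\zeta^I,-\tilde\zeta_I)$
and $\varphi=-\tilde\phi$. For $c=0$ it is global, and it is complete when
$S$ is~\cite{CHM}. For $c\ne0$ we work locally on $S$; a change of $X$ is
absorbed by a shift of $\varphi$. By~\cite{ACDM}, $g$ is quaternionic
Kähler of negative scalar curvature, with fundamental forms
$\omega_j=-d\sigma_j+2\sigma_k\wedge\sigma_l$, for $(jkl)$ cyclic, where
\begin{equation}
  \label{eq:sigma}
  \sigma_1=\frac{\theta}{4\rho}-\frac14d^cK,\qquad
  \sigma_2+i\sigma_3=\frac{\sqrt{\rho+c}}{\rho}\,e^{K/2}\,\Omega(X,d\zeta).
\end{equation}
Put $Z=2\partial_\varphi$, and regard $TS$, $V^0$, $V^1$ as subbundles of
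$\ker\theta\cap\ker d\rho$. Contracting $Z$ with the $\omega_j$ shows that
its quaternionic span is
\begin{equation}
  \label{eq:HZ}
  \bH Z=\bR Z\oplus\bR\partial_\rho\oplus V^0,\qquad
  (\bH Z)^\perp=TS\oplus V^1 .
\end{equation}

An \emph{isomorphism} is an isometry preserving the quaternionic
structure. Flows of Killing fields consist of isomorphisms. If the metric
is not locally symmetric, then the holonomy is
$\mathrm{Sp}(n+1)\mathrm{Sp}(1)$ and every local isometry is an
isomorphism~\cite[Chapters 10, 14]{Besse}.

Write $\lie g$ for the Lie algebra of germs of Killing fields at a point
$p\in M^c(S)$. All our metrics are real analytic, so such germs continue
along paths~\cite{Nomizu}. The \emph{cohomogeneity} is the least
codimension of the subspace of a tangent space spanned by germs of Killing
fields. For complete simply-connected manifolds this is the usual notion.

\section{The central symmetry}

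Let $(\psi,A)$ be an equivalence. Put $c'=|\kappa|c$, and let
$X'\circ\psi$ be $AX$ or $A\bar X$ according to the sign of $\kappa$. For
$v\in V'$ and $t\in\bR$, the map
\[
  \Psi(s,\rho,\varphi,\zeta)
  =\bigl(\psi(s),\ |\kappa|\rho,\ \kappa\varphi-\Omega'(v,A\zeta)+t,\
  A\zeta+v\bigr)
\]
satisfies $\Psi^*\theta'=\kappa\theta$. By \eqref{eq:metric}
and~\eqref{eq:sigma} it is a local isomorphism $M^c(S)\to M^{c'}(S')$. We
call such maps \emph{standard}.

\begin{proposition}
  \label{prop:standard}
  A germ of an isomorphism $\Psi\colon M^c(S)\to M^{c'}(S')$ with
  $\Psi_*Z=\kappa Z'$ for a constant $\kappa$ is standard.
\end{proposition}

\begin{proof}
  Since $\theta=2g(Z,\cdot)/g(Z,Z)$, we have $\Psi^*\theta'=\kappa\theta$.
  The skew endomorphism $g^{-1}d\theta$ preserves $TS$, $V^1$ and $V^0$.
  Its eigenvalues there have moduli
  \[
    4\rho\,\frac{|c|}{\rho+c},\qquad 4\rho,\qquad
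    4\rho\,\frac{\rho}{\rho+2c},
  \]
  and the first is strictly less than the second. As $\Psi$ preserves the
  bundles~\eqref{eq:HZ}, it preserves $TS$ and $V^1$, and
  $\rho'\circ\Psi=|\kappa|\rho$. Hence it also preserves
  $\bR\partial_\rho$ and $V^0$, and the third modulus gives
  $c'=|\kappa|c$.

  In particular $\Psi$ preserves $\ker d\pi$ and $\ker d\zeta$, so it
  covers local diffeomorphisms $\psi\colon S\to S'$ and
  $\tau\colon V\to V'$. By~\eqref{eq:metric}, $d\tau$ sends $V^j_s$ to
  $V'^j_{\psi(s)}$ and multiplies $q_j$ by $|\kappa|$. Fixing $s$, we see
  that $\tau$ is a homothety between open sets of Euclidean spaces, so
  $\tau(\zeta)=A\zeta+v$. From $\Psi^*d\theta'=\kappa\,d\theta$ we get
  $A^*\Omega'=\kappa\Omega$. The plane $V^0_s$ has complexification
  $\ell_s\oplus\bar\ell_s$, and the sign of $h$ distinguishes the two
  lines. Thus $(\psi,A)$ is an equivalence. Finally,
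  $\Psi^*\theta'=\kappa\theta$ fixes $\varphi'\circ\Psi$ up to a constant.
\end{proof}

Let $\lie n$ be the normaliser of $\bR Z$ in $\lie g$. By the proposition,
its elements are the generators of standard maps. We identify $u\in V$ and
$A\in\lie a$ with the Killing fields
\[
  \partial_u-\Omega(u,\zeta)\partial_\varphi,\qquad
  -\bigl(\hat A+\partial_{A\zeta}
  +2c\operatorname{Im}\chi_A\,\partial_\varphi\bigr).
\]
When $c=0$ there is also the dilation
$D=-(2\rho\partial_\rho+2\varphi\partial_\varphi+\partial_\zeta)$, where
$\partial_\zeta$ is the Euler field of $V$. The brackets are
\[
  [u,u']=\Omega(u,u')Z,\quad [A,u]=Au,\quad [D,u]=u,\quad [D,Z]=2Z,
\]
and $\lie a$ commutes with $D$ and $Z$. With $\lie h=V\oplus\bR Z$ the
Heisenberg algebra, we obtain
\begin{equation}
  \label{eq:n}
  \lie n=\lie a\ltimes\lie h\quad(c\ne0),\qquad
  \lie n=(\bR D\oplus\lie a)\ltimes\lie h\quad(c=0).
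\end{equation}
A Killing field commuting with $V$ commutes with $Z$, so it lies in
$\lie n$. The brackets above then give:

\begin{lemma}
  \label{lem:centraliser}
  The centraliser of $V$ in $\lie g$ is $\bR Z$. \qed
\end{lemma}

\section{The one-loop deformation}

Suppose $c\ne0$, so $\lie n=\ker\ad Z$. As $Z$ is a commutator of two
elements that commute with it, all powers of $\ad Z$ are traceless, and
$\ad Z$ is nilpotent. The map $(\ad Z)^j$ embeds
$\ker(\ad Z)^{j+1}/\ker(\ad Z)^j$ in $\lie n$ as an $\lie h$-module. Since
$\lie h$ acts nilpotently on $\lie n$, it acts nilpotently on $\lie g$.

Assume $\lie g\ne\lie n$. By Engel's theorem there is a $Y\notin\lie n$
with $[Y,\lie h]\subset\lie n$. For $u\in V$, let $A_u$ be the
$\lie a$-component of $[Y,u]$. The Jacobi identity shows that
$[Y,Z]\in\lie h$, and that its $V$-component $v$ satisfies
\[
  \Omega(u,u')\,v=A_uu'-A_{u'}u .
\]
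Pair this with $u''$ using $\Omega$, and sum cyclically. The right-hand
side gives zero, because $\Omega(A_uu',u'')$ is symmetric in $u',u''$.
Hence $\Omega\wedge\Omega(v,\cdot)=0$, and $v=0$ as $\dim V\geqslant4$. So
$Y\in\lie n$, a contradiction.

Thus $\lie g=\lie n$. This algebra preserves $\rho$, so the metric is not
locally symmetric, and local isometries are isomorphisms. By
Lemma~\ref{lem:centraliser}, the centre of $\lie g$ is $\bR Z$ for
$c\ne0$, and is zero for $c=0$. Proposition~\ref{prop:standard} now yields
the following.

\begin{theorem}
  \label{thm:deformed}
  For $c\ne0$ the Killing algebra of $M^c(S)$ is $\lie a\ltimes\lie h$,
  and every germ of an isometry from $M^c(S)$ to any $M^{c'}(S')$ is
  standard. \qed
\end{theorem}

\section{Gradings}
\label{sec:gradings}

Now let $c=0$. The algebra $\bR D\oplus\lie h$ generates a group that is
simply transitive on each fibre of $\pi$, so we may assume $\zeta(p)=0$.
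Let $\lie k\subset\lie g$ be the isotropy algebra at $p$. The grading in
the next result goes back to~\cite{dWVP90,dWVVP}. We give a
coordinate-free proof in the manner of Tanaka~\cite{Tanaka}.

\begin{proposition}
  \label{prop:grading}
  The eigenspaces of $\ad D$ give a grading
  $\lie g=\bigoplus_{j\leqslant2}\lie g_j$ by integers, with
  \[
    \lie g_2=\bR Z,\qquad \lie g_1=V,\qquad \lie g_0=\bR D\oplus\lie a .
  \]
  Every non-zero ideal contains $Z$, and $\lie g=\lie k+\lie n$.
\end{proposition}

\begin{proof}
  Let $\lie g_j$ be the generalised eigenspaces of $\ad D$ in
  $\lie g_\bC$. Bracketing with $V$ raises $j$ by one. So, by
  Lemma~\ref{lem:centraliser}, repeated brackets with $V$ take any
  non-zero element to a non-zero multiple of~$Z$. This proves the claim on
  ideals. It also shows that only integers $j\leqslant2$ occur, so we may
  work in $\lie g$, and that $\lie g_2=\bR Z$.

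  Let $\iota$ be the standard involution $\zeta\mapsto-\zeta$. It fixes
  $p$, $D$ and $Z$, and is $-1$ on $V$. We claim that $\ad D=j$ and
  $\iota_*=(-1)^j$ on $\lie g_j$. If this holds on $\lie g_{j+1}$ and
  $Y\in\lie g_j$, $j\leqslant1$, then $[D,Y]-jY$ and $\iota_*Y-(-1)^jY$
  commute with~$V$. They lie in $\bR Z\cap\lie g_j=0$, so the claim follows
  by induction. For $j\geqslant0$ the space $\lie g_j$ normalises
  $\lie g_2$, and \eqref{eq:n} identifies it.

  It remains to show that $d\pi(Y(p))=0$ for $Y\in\lie g_j$, $j\ne0$, since
  every vertical vector is the value of an element of $\lie n$. For $j$
  odd, $Y(p)$ is in the $(-1)$-eigenspace of $d\iota$, which is vertical.
  For $j$ even, $Y$ is tangent to the fixed set $\{\zeta=0\}$. This is the
  Riemannian product of $S$ and the hyperbolic plane $\mathcal H$ with
  metric $(d\rho^2+d\varphi^2)/4\rho^2$. Let $\Pi$ be the projection
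  to~$T\mathcal H$. The tensor $\mathcal L_Y\Pi$ is parallel and
  interchanges the factors. It commutes with the curvature operator of
  $\mathcal H$, which is invertible on $T\mathcal H$ and zero on $TS$, so
  it vanishes. Hence $Y$ restricts to a sum $Y_S+Y_{\mathcal H}$ of vector
  fields on the factors. As $D$ restricts to a field on $\mathcal H$, the
  equation $[D,Y]=jY$ gives $Y_S=0$.
\end{proof}

Let $G_p$ be the identity component of the group of germs of isometries
fixing~$p$. By analyticity, that group is the subgroup of
$\mathrm O(T_pM)$ preserving the curvature tensor and all its covariant
derivatives. So $G_p$ is compact, with Lie algebra~$\lie k$.

\begin{theorem}
  \label{thm:undeformed}
  Let $\Psi\colon(M^0(S),p)\to(M^0(S'),p')$ be a germ of an isomorphism.
  Then $\Psi\circ k$ is standard for some $k\in G_p$. In particular,
  $M^0(S)$ near $p$ is isomorphic to $M^0(S')$ near $p'$ if and only if
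  $S$ near $\pi(p)$ is equivalent to $S'$ near~$\pi(p')$.
\end{theorem}

\begin{proof}
  Use $\Psi$ to identify the two germs, and let
  $\mathcal O\subset\bP(\lie g)$ be the orbit of $[Z']$ under the connected
  group $\Int\lie g$. The stabiliser of $[Z']$ has Lie algebra
  $\ad\lie n'$, and $\lie g=\lie k+\lie n'$. So $G_p[Z']$ is open in
  $\mathcal O$. It is also compact, hence $\mathcal O=G_p[Z']$ is compact.

  The linear span of $\mathcal O$ is a non-zero ideal, so it contains $Z$.
  Therefore some $[Y]\in\mathcal O$ has non-zero component in
  $\lie g_2=\bR Z$. Then $\exp(t\ad D)[Y]\to[Z]$ as $t\to\infty$, and
  $[Z]\in\mathcal O$. Thus $k_*[Z]=[Z']$ for some $k\in G_p$, and
  Proposition~\ref{prop:standard} applies.
\end{proof}

\section{Recovering the cubic form}

We now compare isometries of $S$ with dualities. Give the holomorphic
tangent bundle $T$ of $C$, whose fibres are the $L_s$, the Kähler metric
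$\ip{\cdot}{\cdot}=-h$. It has one negative direction, containing the
position vector field $\xi$. Its Levi-Civita connection $\nabla$ is the
projection to $T$ of the flat derivative $\partial$ of $V_\bC$. The
remaining part of $\partial$ is encoded by the \emph{cubic form}
\[
  \gamma(a,b,e)=\Omega(\partial_ab,e),
\]
which is the derivative of the Gauss map $X\mapsto T_XC$. It is
holomorphic and symmetric, and $\gamma(\xi,\cdot,\cdot)=0$. Flatness of
$\partial$ says that $\nabla\gamma$ is totally symmetric and that, up to
an overall sign convention,
\begin{equation}
  \label{eq:curv}
  \ip{R(a,\bar b)e}{f}=\ip{\gamma(a,e,\cdot)}{\gamma(b,f,\cdot)};
\end{equation}
see~\cite[Proposition 1.34]{Freed}.

The function $\nu=-\ip\xi\xi|\gamma|^2$ descends to $S$. We have
$\frac12\Ric=-(n+1)g_S+r_\gamma$, where
$r_\gamma(a,a)=|\gamma(a,\cdot,\cdot)|^2$ at points with $\ip\xi\xi=-1$.
So $\nu$ is constant exactly when the scalar curvature is. The period map
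pulls the invariant metric of the period domain back to the \emph{Hodge
metric}
\[
  g_H=2g_S+r_\gamma=(n+3)g_S+\tfrac12\Ric .
\]
This is Kähler, with holomorphic sectional curvature bounded above by a
negative constant~\cite{GS,Lu}.

\begin{lemma}
  \label{lem:hodge}
  Local Killing fields of $S$ are holomorphic. If $S$ is complete, then
  $\nu$ is bounded.
\end{lemma}

\begin{proof}
  For a Killing field $Y$, the skew tensor $\mathcal L_YJ$ is parallel and
  anticommutes with $J$. Its image is tangent to a local hyperKähler
  factor. There $g_H=(n+3)g_S$ is Ricci-flat and has negative holomorphic
  sectional curvature, so the factor is a point.

  Royden's Schwarz lemma~\cite{Royden} bounds the differential of a
  holomorphic map from a complete Kähler manifold with Ricci curvature
  bounded below to a Kähler manifold with holomorphic sectional curvature
  at most a negative constant. Apply it to the identity
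  $(S,g_S)\to(S,g_H)$ to bound $r_\gamma$.
\end{proof}

\begin{theorem}
  \label{thm:metric}
  Suppose $S$ is complete or has constant scalar curvature. Then every
  germ of a holomorphic or antiholomorphic isometry from $S$ to any $S'$
  comes from an equivalence, and every local Killing field of $S$ is
  $\hat A$ for some $A\in\lie a$.
\end{theorem}

\begin{proof}
  Replacing $(V',\Omega',\ell')$ by $(V',-\Omega',\bar\ell')$ if necessary,
  we may assume the isometry is holomorphic, and use it to identify the
  germs. As $K-K'$ is pluriharmonic, we can rescale $X'$ so that $K=K'$.
  This identifies the cones, together with their metrics and the
  field~$\xi$. We will show that
  \begin{equation}
    \label{eq:phase}
    \gamma'=e^{i\alpha}\gamma\quad\text{for a real constant }\alpha.
  \end{equation}
  Multiplying $X'$ by $e^{-i\alpha/2}$ then gives $\gamma'=\gamma$. The
  real symplectic identification
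  $V_\bC\cong T\oplus\bar T\cong V'_\bC$ now preserves the flat
  connections, so it is a constant map $A$ with $AX=X'$. For the last
  claim, lift a Killing field to a holomorphic Killing field of $C$
  commuting with $\xi$. By~\eqref{eq:phase} its flow multiplies $\gamma$
  by phases. After adding a multiple of $i\xi$, the flow preserves
  $\gamma$ and so is linear and symplectic.

  \emph{A splitting of the cubic form.} By analyticity, it suffices to
  prove \eqref{eq:phase} near a point where
  $N=\{a:\gamma(a,\cdot,\cdot)=0\}$ has least dimension. Covectors
  annihilating $\xi$ form a positive definite space, so \eqref{eq:curv}
  shows that $N$ is also the kernel of $\gamma'$. We may assume $N\ne T$.
  Since $\xi\in N$, the bundle $E=N^\perp\cong T/N$ is positive definite.

  Both $\gamma$ and $\gamma'$ define surjective holomorphic maps
  $S^2(T/N)\to(T/N)^*$, and by \eqref{eq:curv} they pull back the same
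  Hermitian form. Hence $\gamma'(a,b,e)=\gamma(a,b,Ue)$ for a holomorphic
  unitary endomorphism $U$ of $T/N$. As $U^*=U^{-1}$ is also holomorphic,
  $U$ is parallel for the Chern connection. Its eigenvalues are thus
  constant, and its eigenbundles $E_j\subset E$ are orthogonal and
  parallel for that connection. The symmetry of $\gamma'$ gives
  \begin{equation}
    \label{eq:blocks}
    \gamma(E_j,E_k,\cdot)=0\qquad(j\ne k).
  \end{equation}
  We suppose there are at least two eigenbundles and derive a
  contradiction.

  \emph{The splitting tensor.} For a holomorphic section $y$ of $N$,
  \[
    \gamma(\nabla_ay,b,e)=-(\nabla_a\gamma)(y,b,e)
  \]
  is symmetric in $a,b,e$. So $\nabla_ay\in N$ for $a\in N$. Also, by
  \eqref{eq:blocks}, the tensor $\beta_ya=(\nabla_ay)^E$, $a\in E$,
  preserves each $E_j$. Note that $\beta_\xi=1$.

  Define $\Lambda_a\colon N\to E$ by $\Lambda_ay=\beta_ya$. By the Gauss
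  equation, the curvature of $T/N$ on $(a,\bar b)$ differs from
  $R(a,\bar b)|_E$ by $\pm\Lambda_a\Lambda_b^*$. Both curvatures preserve
  each $E_j$, the second by \eqref{eq:curv} and~\eqref{eq:blocks}. For
  $a\in E_j$ and $b\in E_k$ with $j\ne k$, the map $\Lambda_a\Lambda_b^*$
  sends $E_k$ to $E_j$ and kills the other summands, so it is zero. Thus
  the images of $\Lambda_a^*$ and $\Lambda_b^*$ are orthogonal in $N$.

  Let $z_j\in N$ be the average of $\Lambda_a^*a$ over a unitary basis of
  $E_j$. Then $\ip y{z_j}$ is the mean eigenvalue of $\beta_y$ on $E_j$,
  and the $z_j$ are mutually orthogonal. There is only one negative
  direction, so some $z_j$ has $\ip{z_j}{z_j}\geqslant0$. Work at a point
  $X$ with $\ip\xi\xi=-1$. As $\ip\xi{z_j}=1$, we have $z_j=-\xi+y_0$ with
  $y_0\perp\xi$ and $|y_0|\geqslant1$. Hence, for a suitable unit vector
  $y\in\bC y_0$, there are a unit $e_0\in E$ and a real $\mu\geqslant1$
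  with $\beta_ye_0=-\mu e_0$.

  \emph{Growth along a geodesic.} We follow the method of
  Ferus~\cite{Ferus} for nullity foliations. The leaves of $N$ are the
  fibres of the Gauss map. Since $\partial_ay=\nabla_ay\in N$ for
  $a\in N$, they are open subsets of linear subspaces of $V_\bC$. Extend
  $y$ to a holomorphic section of $N$. For small $t$, the map
  $X\mapsto X+ty$ takes $C$ to itself and preserves the Gauss map, as well
  as the subspaces $N$ and $E$. Differentiating gives
  \[
    \gamma_{X+ty}\bigl((1+t\beta_y)a,b,e\bigr)=\gamma_X(a,b,e)
    \qquad(a,b,e\in E).
  \]
  So, for small real $t$, the value $\nu(X+ty)$ equals the rational
  function
  \[
    f(t)=(1-t^2)\bigl|\gamma_X((1+t\beta_y)^{-1}\cdot,\cdot,\cdot)\bigr|^2 .
  \]
  Wherever it is defined on $[0,1)$, it satisfies
  \[
    f(t)\geqslant\frac{1-t^2}{(1-\mu t)^2}\,|\gamma_X(e_0,\cdot,\cdot)|^2 .
  \]
  Hence $f$ is unbounded as $t$ increases to $1/\mu\leqslant1$. This is
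  impossible if $\nu$ is constant.

  Suppose instead that $S$ is complete. For small $r$, the curve
  $X\cosh r+y\sinh r$ is a horizontal geodesic of $\{\ip\xi\xi=-1\}$, so
  it projects to a geodesic of $S$. This extends to all $r\geqslant0$, and
  by analyticity $\nu=f(\tanh r)$ along it. That contradicts
  Lemma~\ref{lem:hodge}.
\end{proof}

\section{A six-dimensional example}
\label{sec:example}

Some hypothesis on $S$ is needed in Theorem~\ref{thm:metric}. Put
$f(z)=z^3e^z$ and
\[
  F=\frac i2\Bigl((X^0)^2-\sum_{j=1}^3(X^j)^2\Bigr)
  +(X^0)^2f\Bigl(\frac{X^1}{X^0}\Bigr)+(X^2)^2f\Bigl(\frac{X^3}{X^2}\Bigr).
\]
At $(1,0,\frac12,0)$ the Hessian of $F$ is
$i\operatorname{diag}(1,-1,-1,-1)$ and $h(X,X)>0$. So $F$ defines a
projective special Kähler manifold $S$ near this point. Its cone is open
in a product $C_1\times C_2$ of two-dimensional cones. Multiplication of
$(X^2,X^3)$ by a common phase preserves $h(X,X)$, and gives a non-zero
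Killing field on $S$.

On the other hand, each $C_j$ is complex linearly equivalent to the cone
over the curve
\[
  \bigl(1,\ z,\ f',\ zf'-2f\bigr)
  =\bigl(1,\ z,\ z^2(3+z)e^z,\ z^3(1+z)e^z\bigr).
\]
Sorting by powers of $e^z$, one sees that the ten products of pairs of
these components are linearly independent. Thus $C_j$ lies in no quadric
or hyperplane. Separating bidegrees, $C$ lies in no quadric, so
$\lie a=0$.

Hence $S$ has isometries that are not dualities. By
Proposition~\ref{prop:grading}, $M^0(S)$ has cohomogeneity six, whereas
$S$ has cohomogeneity at most five.

\section{Hidden symmetries}

We return to the notation of \S\ref{sec:gradings} and suppose
$\lie g\ne\lie n$. Then $\lie g_{-1}\ne0$, by Lemma~\ref{lem:centraliser}.
A non-zero $Y\in\lie g_{-1}$ is not in $\lie n$, so $v=[Y,Z]\in V$ is
non-zero. The function $\Omega(v,X)$ does not vanish identically on $C$,
since otherwise $v\in L_s\cap\bar L_s$. For $u\in V$, write
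$[Y,u]=A_u+\lambda(u)D$ with $A_u\in\lie a$. Applying $\ad Y$ to $[u,Z]$
and $[u,u']$ gives $\lambda=\frac12\Omega(v,\cdot)$ and
\begin{equation}
  \label{eq:jacobi}
  A_uu'-A_{u'}u=\Omega(u,u')v-\lambda(u)u'+\lambda(u')u .
\end{equation}

The ideal $\lie i$ generated by $Z$ is contained in every non-zero ideal,
so it is an irreducible $\lie g$-module. If $\lie r$ is the radical, then
$[\lie g,\lie r]$ acts trivially on $\lie i$. Since
$\lie r\cap\lie g_{-1}\subset[D,\lie r]$, this forces
$\lie r\cap\lie g_{-1}=0$. Apply the Jacobson--Morozov theorem in
$\lie g/\lie r$ and take homogeneous components. We obtain
$H\in[V,Y]$ with $[H,Y]=-2Y$. Morozov's lemma~\cite[\S III.11]{Jacobson}
states that such a pair extends to an $\lie{sl}_2$-triple in any
finite-dimensional real Lie algebra. Taking components again, there is a
$w\in V$ with
\[
  [w,Y]=H,\qquad[H,w]=2w,\qquad[H,Y]=-2Y .
\]

As $[w,Z]=0$ and $v\ne0$, the element $Z$ is a highest weight vector of
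some weight $m\geqslant1$. So $H=\frac m2D+P$ with $P\in\lie a$, and
$\Omega(w,v)=m$. Let $W$ be the $\Omega$-complement of $\bR w\oplus\bR v$
in $V$, and $W_j$ its $H$-weight spaces. They consist of highest weight
vectors, and $\Omega$ pairs $W_j$ with $W_{m-j}$. Thus
$0\leqslant j\leqslant m$. For $u\in W_j$ we have
\[
  [Y,u]=A_u,\qquad [P,A_u]=(j-2)A_u,\qquad A_uw=-ju .
\]

\emph{The case $m=1$.} Here $P$ has eigenvalues
$\frac32,\frac12,-\frac12,-\frac32$ on $\bR w$, $W_1$, $W_0$, $\bR v$. For
$u,u'\in W_1$, applying $(\ad Y)^2$ to $[u,u']=0$ gives $[A_u,A_{u'}]=0$.
Take $X\in C$ with $\Omega(v,X)\ne0$. There are $z\in W_1\otimes\bC$ and
$X^0\ne0$ such that
\[
  \exp(A_z)X=X^0(w+x+tv),\qquad x\in W_0\otimes\bC,\ t\in\bC .
\]
As $\exp(A_z)$ normalises $\lie a_\bC$, this vector lies on all the
quadrics $\Omega(A\,\cdot,\cdot)=0$, $A\in\lie a$. Taking $A=A_u$ gives
$\Omega(u,x)=0$ for all $u\in W_1$, so $x=0$. Taking $A=P$ then gives
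$t=0$. Hence $X=X^0\exp(-A_z)w$. The components of $\exp(-A_z)w$ in the
four eigenspaces are real homogeneous polynomials in $z$ of degrees
$0,1,2,3$. So $C$ is a graph over $(\bR w\oplus W_1)\otimes\bC$, and its
prepotential $\frac12\sum X^I\partial F/\partial X^I$ shows that $S$ is
cubic.

\emph{The case $m=2$.} Now $P$ has eigenvalues $1,0,-1$ on
$V_+=\bR w\oplus W_2$, $W_1$ and $V_-=\bR v\oplus W_0$. The element
$B=[Y,v]\in\lie a$ satisfies $[P,B]=-2B$ and $Bw=-2v$. Let $u\in W_2$, so
that $(\ad Y)^3u=0=(\ad Y)^3Z$. Applying powers of $\ad Y$ to $[u,v]=0$
and $[u,Z]=0$ gives
\begin{gather*}
  A_uv=Bu,\qquad [(\ad Y)^2u,Z]=Bu-2A_uv=-Bu,\\
  [(\ad Y)^2u,v]+2[A_u,B]=0=[(\ad Y)^2u,v]+[A_u,B].
\end{gather*}
If $u\ne0$, then $(\ad Y)^2u$ is a non-zero element of $\lie g_{-1}$, so
$Bu\ne0$. Thus $q=\Omega(B\,\cdot,\cdot)$ is a non-degenerate symmetric
form on $V_+$, with $w\perp W_2$. Also $[A_u,B]=0$, so $A_u$ is $q$-skew
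on $V_+$. For $u,u',u''\in W_2$, the expression $q(A_uu',u'')$ is
symmetric in $u,u'$ by~\eqref{eq:jacobi} and skew in $u',u''$, hence zero.
So $A_u$ acts on $V_+$ as a non-zero multiple of $w\wedge u$, and these
elements generate $\lie{so}(V_+,q)$.

Consider $X\in C$ whose $V_+$-component $X_+$ is non-zero. We have
$q(X_+,X_+)=\Omega(BX,X)=0$. The vector $BX\in L_s$ is non-zero, and it is
$h$-null because $V_-$ is isotropic. So it is not in $\ell_s^\perp$, which
means $q(X_+,\bar X_+)\ne0$. Thus the real and imaginary parts of $X_+$
span a definite plane, and the $\lie{so}(V_+,q)$-orbit of $[X_+]$ has real
dimension $2(\dim V_+-2)$.

The span of $P$, $B$ and the $A_u$, $u\in W_1$, has dimension
$2+\dim W_1$, and is tangent to the fibres of $s\mapsto[X_+]$. Its
elements have real eigenvalues, so by Lemma~\ref{lem:isotropy} it injects
into $T_sS$. The $\lie a$-orbit of $s$ therefore has dimension at least
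$2\dim V_++\dim W_1-2=2n$.

\emph{The case $m\geqslant3$.} The non-zero element
$(\ad Y)^3Z\in\lie i\cap\lie g_{-1}$ does not commute with $Z$. So
$\lie g$ has no non-zero abelian ideal, and is semisimple. The Killing
form pairs $\lie g_j$ with $\lie g_{-j}$. In $\lie g_0$, both $D$ and the
line $[Z,\lie g_{-2}]$ are orthogonal to $\lie a$, so $[Z,Z^-]=D$ for some
$Z^-\in\lie g_{-2}$. Every $v\in V$ now arises, from $Y=[v,Z^-]$. Write
$A(v,u)$ for the corresponding $A_u$, extended complex bilinearly. It is
symmetric, since $[[v,u],Z^-]\in\bR D$.

Put $u'=X\in C$ in \eqref{eq:jacobi} and pair with $X$. Using
$\Omega(A_uX,X)=0$, we find $A(v,X)X=3\lambda(X)X$. Differentiating in a
direction $a\in L_s$ and using \eqref{eq:jacobi} again gives
\[
  A(v,a)X=\lambda(a)X+2\lambda(X)a,\qquad
  A(v,X)a=2\lambda(a)X+\lambda(X)a .
\]
Take $a\in\ell_s^\perp$. These formulae show that $A(a,X)$ annihilates
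$L_s$, that $A(\bar a,X)X=0$, and that $A(\bar X,a)X=\Omega(\bar X,X)a$.
The conjugate $A(\bar a,\bar X)$ annihilates $\bar L_s$, so it takes values
in $\bar L_s$. It is also tangent to $C$, so it kills $X$. Hence the real
element $A(X+\bar X,a+\bar a)$ sends $X$ to $\Omega(\bar X,X)a$, and
$\lie a$ spans $T_sS$.

In summary:

\begin{proposition}
  \label{prop:hidden}
  If $M^0(S)$ has $\lie g\ne\lie n$, then $S$ is cubic, or $\lie a$ spans
  $TS$ on a dense open set. \qed
\end{proposition}

\section{Homogeneity and the quaternionic Kähler metric}

We can now assemble the main result. Homogeneity and cohomogeneity of $S$
refer to its Riemannian metric alone.

\begin{theorem}
  \label{thm:main}
  Let $S$ and $S'$ be simply-connected projective special Kähler manifolds
  of positive dimension.
  \begin{enumerate}
  \item $M^0(S)$ is homogeneous if and only if $S$ is homogeneous. The
    same holds for local homogeneity.
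  \item If $S$ is complete or has constant scalar curvature, then
    \[
      \cohom M^0(S)=\cohom S,\qquad
      \cohom M^c(S)=\cohom S+1\quad(c\ne0).
    \]
  \item If $S$ and $S'$ are complete, there is an isomorphism
    $M^0(S)\to M^0(S')$ taking $p$ to $p'$ if and only if there is a
    holomorphic or antiholomorphic isometry $S\to S'$ taking $\pi(p)$
    to~$\pi(p')$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:grading} and Theorem~\ref{thm:deformed},
  $\lie g$ and $\lie n$ span the same subspace of $T_pM^c(S)$.
  By~\eqref{eq:n}, its codimension is that of the span of $\lie a$ in
  $T_{\pi(p)}S$ when $c=0$, and one more when $c\ne0$. Under the hypotheses
  of~(ii), $\lie a$ supplies all Killing fields of $S$, by
  Theorem~\ref{thm:metric}. This proves~(ii).

  If $M^0(S)$ is locally homogeneous, then $\lie a$ spans $TS$, so $S$ is
  locally homogeneous. Conversely, a locally homogeneous $S$ has constant
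  scalar curvature, and the first paragraph applies. Both manifolds are
  simply-connected, so each is homogeneous exactly when it is complete and
  locally homogeneous. Moreover $M^0(S)$ is complete if and only if $S$
  is, by~\cite{CHM} and the fact that $\pi$ is a Riemannian submersion.
  This proves~(i).

  For germs, (iii) is the combination of Theorems~\ref{thm:undeformed}
  and~\ref{thm:metric}. Germs of isometries between complete
  simply-connected analytic manifolds extend globally.
\end{proof}

Taking $S'=S$ in (iii) identifies the two orbit spaces. The example of
\S\ref{sec:example} shows that (ii) is false without some hypothesis
on~$S$. For groups we obtain the theorem of~\cite{MS} with its two
assumptions turned into conclusions.

\begin{corollary}
  Let $S$ be a simply-connected Lie group with a left-invariant Kähler
  structure, and take any compatible projective special Kähler structure.
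  Then $\omega_S$ has a left-invariant primitive, the structure is
  homogeneous in the sense of~\cite{MS}, and $M^0(S)$ is a Lie group with
  left-invariant quaternionic Kähler structure.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:metric}, $\lie a$ maps onto the Killing algebra of
  $S$. By Lemma~\ref{lem:isotropy}, this map is an isomorphism or the
  projection $\lie u(1,n)\to\lie{su}(1,n)$, so it splits. Left translations
  therefore lift to a representation $S\to\mathrm{Sp}(V)$ for which $\ell$
  is equivariant. The orbit of a unit vector is an equivariant section of
  the unit circle bundle in $C$. Along it, the connection form and the
  cubic form pull back to left-invariant tensors. These give the primitive
  and the matrices $p,q$ of~\cite[\S6]{MS}. The semi-direct product of $S$
  with the group generated by $\bR D\oplus\lie h$ acts simply transitively
  on $M^0(S)$ by standard maps.
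\end{proof}

The last two results rest on three known theorems. A locally homogeneous
manifold of non-positive Ricci curvature is locally isometric to a
homogeneous one~\cite{Spiro}. A homogeneous quaternionic Kähler manifold of
negative scalar curvature is an Alekseevsky space~\cite{BL}. Every
Alekseevsky space of dimension at least eight, other than quaternionic
hyperbolic space, is $M^0(S')$, where $S'$ is either $\CH(n)$ with
$\gamma=0$ or one of the homogeneous cubic manifolds listed by de Wit and
Van Proeyen~\cite{Alek,dWVP92,Cortes}.

\begin{corollary}
  \label{cor:class}
  A projective special Kähler manifold that is locally homogeneous as a
  Riemannian manifold is locally equivalent to $\CH(n)$ or to one of the
  homogeneous cubic manifolds of~\cite{dWVP92}.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, $M^0(S)$ is locally homogeneous, and so it is
  locally isomorphic to an Alekseevsky space. It contains the totally
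  geodesic product $S\times\mathcal H$, so that space is not quaternionic
  hyperbolic. Now apply Theorem~\ref{thm:undeformed}.
\end{proof}

\begin{theorem}
  The Killing algebra of $M^0(S)$ is larger than
  $(\bR D\oplus\lie a)\ltimes\lie h$ if and only if $S$ is cubic or locally
  equivalent to $\CH(n)$. In all other cases, every germ of an isomorphism
  $M^0(S)\to M^0(S')$ is standard.
\end{theorem}

\begin{proof}
  Necessity follows from Proposition~\ref{prop:hidden},
  Corollary~\ref{cor:class} and analyticity. Sufficiency is known:
  $M^0(\CH(n))$ is the symmetric space of $\mathrm{SU}(n+1,2)$, and for
  cubic $S$ the S-duality algebra $\lie{sl}(2,\bR)$ contains a Killing
  field outside $\lie n$~\cite{dWVVP,CT}. If $\lie g=\lie n$, then $G_p$
  preserves $\bR Z$, so the last claim follows from
  Theorem~\ref{thm:undeformed} and Proposition~\ref{prop:standard}.
\end{proof}

\end{document}
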